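\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}

\title{$L^p$ estimates of the multi-parameter maximal Schr\"odinger operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the maximal Schr\"odinger operator on $\R^{n_1}\times\dots\times\R^{n_\ell}$, with an independent time in each factor. Put $n=\min n_j$. For $n\le 2$ we find the exact range of $p$ in which the operator maps $L^2$ to $L^p$ without a power loss. In particular, the $L^3$ theorem of Du, Guth and Li holds with any number of parameters. For large $n$ we show that the critical exponent is below the Strichartz exponent by an amount comparable to $n^{-3/2}$.
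\end{abstract}

\maketitle

\section{Introduction}

Write $\R^d=\R^{n_1}\times\dots\times\R^{n_\ell}$. For $t=(t_1,\dots,t_\ell)\in\R^\ell$ let
$$
e^{it\cdot\Delta}f(x)=(2\pi)^{-d}\int e^{i\sum_j(x_j\cdot\xi_j+t_j|\xi_j|^2)}\hat f(\xi)\,d\xi .
$$
When $\ell=1$ this is the free Schr\"odinger evolution. Carleson's question \cite{Ca} about its almost everywhere convergence as $t\to0$ has the critical Sobolev exponent $\frac{d}{2(d+1)}$ \cite{Ca,DK,Bo,DGL,DZ}, and the endpoint is treated in the recent preprints \cite{OAI}. The quantitative form of the question asks for which $p$
\begin{equation}\label{eq:max}
\Big\|\sup_{t\in(0,R]^\ell}|e^{it\cdot\Delta}f|\Big\|_{L^p(B^d(0,R))}\lessapprox\|f\|_2
\qquad\text{whenever }\operatorname{supp}\hat f\subset B^d(0,1).
\end{equation}
The symbol $\lessapprox$ allows a factor $C_\eps R^\eps$ for every $\eps>0$.

Set $n=\min_j n_j$. Tensor products of the one-parameter examples of Dahlberg and Kenig \cite{DK}, Bourgain \cite{Bo}, and Du, Kim, Wang and Zhang \cite{DKWZ} show that \eqref{eq:max} requires
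\begin{equation}\label{eq:nec}
p\ge q_n:=2+\frac{4}{n-1+\min_{1\le m\le n}(m+n/m)},
\end{equation}
where $m$ is an integer. For $\ell=1$ this condition is sufficient when $n=1$, by Kenig, Ponce and Vega \cite{KPV}, and when $n=2$, by Du, Guth and Li \cite{DGL}. For $\ell=1$ and $n\ge3$, Cao, Miao and Wang \cite{CMW} and then Du and Li \cite{DL} proved \eqref{eq:max} above exponents of the form $2+\frac4n+O(n^{-2}\log n)$.

Several time parameters were considered by Sj\"olin and Soria \cite{SS} for one-dimensional factors, where pointwise kernel bounds suffice. In general \eqref{eq:max} does not follow by iterating the case $\ell=1$. Iteration lets $t_1$ depend on $x_1$ only, whereas in \eqref{eq:max} each $t_j$ may depend on all of $x$. The Strichartz inequality does iterate, and it gives \eqref{eq:max} for $p\ge2+\frac4n$.

Define
\begin{equation}\label{eq:pn}
\kappa_n:=\max_{2\le k\le n+1}\min\Big\{k,\frac{n+1}{k-1}\Big\},\qquad
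p_n:=\begin{cases}3&\text{if } n=2,\\[2pt] 2+\dfrac{4}{n-1+\kappa_n}&\text{if } n\ne2,\end{cases}
\end{equation}
where $k$ is an integer. Note that $\sqrt{n+1}\le\kappa_n\le\sqrt{n+1}+1$.

\begin{thm}\label{thm:main}
Let $\ell\ge1$, let $n_1,\dots,n_\ell\ge1$, and put $n=\min_jn_j$. Then \eqref{eq:max} holds for every $p\ge p_n$.
\end{thm}

Since $p_1=q_1=4$ and $p_2=q_2=3$, the range is sharp as soon as one factor is a line or a plane, whatever the other factors are. As $n\to\infty$,
$$
p_n=2+\frac4n-\frac{4}{n^{3/2}}+O(n^{-2}),\qquad q_n=2+\frac4n-\frac{8}{n^{3/2}}+O(n^{-2}).
$$
So the gain over the Strichartz exponent has the correct order for every $\ell$, and for large $n$ our range contains the one-parameter range of \cite{DL}. We do not close the gap between $p_n$ and $q_n$ when $n\ge3$. For $\ell=1$ and small $n\geq3$, the exponent of \cite{DL} is better than $p_n$.

\begin{table}[ht]
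\def\arraystretch{1.5}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$n$&1&2&3&5&11&19\\ \hline
Strichartz&$6$&$4$&$2+\frac43$&$2+\frac45$&$2+\frac4{11}$&$2+\frac4{19}$\\ \hline
$p_n$&$4$&$3$&$3$&$2+\frac47$&$2+\frac27$&$2+\frac4{23}$\\ \hline
$q_n$&$4$&$3$&$2+\frac8{11}$&$2+\frac8{17}$&$2+\frac6{25}$&$2+\frac{16}{107}$\\ \hline
\end{tabular}
\medskip
\caption{Sufficient and necessary exponents for \eqref{eq:max}, valid for all $\ell$.}
\end{table}

For a product of planes we get the sharp power of $R$ at every exponent.

\begin{cor}\label{cor:planes}
Let $n_1=\dots=n_\ell=2$ and $1\le p\le\infty$. If $\operatorname{supp}\hat f\subset B^{2\ell}(0,1)$, then
$$
\Big\|\sup_{t\in(0,R]^\ell}|e^{it\cdot\Delta}f|\Big\|_{L^p(B^{2\ell}(0,R))}\lessapprox R^{2\ell\max\{\frac1p-\frac13,\,0\}}\|f\|_2 ,
$$
and the exponent of $R$ cannot be lowered. Moreover, for $s>1/3$ and Schwartz $f$,
$$
\Big\|\sup_{t\in(0,1]^\ell}|e^{it\cdot\Delta}f|\Big\|_{L^3(B^{2\ell}(0,1))}\lesssim_s\Big\|\prod_j(1+|\xi_j|)^s\,\hat f\Big\|_2 .
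$$
\end{cor}

\subsection{A general version}
Put $z_j=(x_j,t_j)\in\R^{n_j+1}$ and $z=(z_1,\dots,z_\ell)$. The extension operator of the product of paraboloids is
$$
Ef(z)=\int e^{i\sum_j(x_j\cdot\xi_j+t_j|\xi_j|^2)}f(\xi)\,d\xi .
$$
We use the same letter for any number of factors. Call a measurable function $v\ge0$ \emph{thin} if
\begin{equation}\label{eq:thin}
\int_{B_1\times\dots\times B_\ell}v\le\prod_j\min\{r_j^{n_j},r_j^{n_j+1}\}
\end{equation}
for all axis-parallel cubes $B_j\subset\R^{n_j+1}$, where $r_j>0$ is the side of $B_j$.

Let $0<\beta<1$ and $a>0$. We say that $\bn=(n_1,\dots,n_\ell)$ has \emph{property $P(\beta,a)$} if
\begin{equation}\label{eq:P}
\int|Ef|^2v^a\lessapprox\Big(\int v\Big)^\beta\|f\|_2^2
\end{equation}
for all $f\in L^2([0,1]^d)$ and all thin $v$ supported in a product of balls of radius $R$. For the empty tuple, $f$ and $v$ are numbers with $0\le v\le1$, so $P(\beta,a)$ holds when $\beta\le a$.

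\begin{thm}\label{thm:planes}
Every tuple $(2,\dots,2)$ has property $P(\frac13,1)$.
\end{thm}

\begin{thm}\label{thm:add}
Let $2\le k\le n+1$ be integers and let
\begin{equation}\label{eq:beta}
\max\Big\{\frac2{n+1+k},\ \frac{2(k-1)}{k(n+1)}\Big\}\le\beta<1 .
\end{equation}
If a possibly empty tuple $\bn'$ has property $P(\beta,\frac2k)$, then so does $(n,\bn')$.
\end{thm}

\subsection{Sketch of the proof}
Theorem \ref{thm:add} is a broad--narrow argument in the new factor. The narrow part gains from thinness after parabolic rescaling, as in Du and Zhang \cite{DZ}. Normally the narrow subspaces are chosen according to the function, and here they would then vary with the other variables. We dualize Guth's $k$-broad estimate \cite{Gu18}, so that the subspaces depend on a weight alone. Taking that weight to be a power of a marginal of $v$ lets us estimate the other factors first. This use of the minimax principle follows the multilinear duality of Carbery, H\"anninen and Valdimarsson \cite{CHV}.

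For Theorem \ref{thm:planes} we apply Guth's polynomial partitioning \cite{Gu16} to one marginal of $v$ at a time. The cellular and transverse terms leave the other factors untouched. We postpone each tangential term until the wave packets are tangential in every factor. The one-parameter proof in \cite{DGL} ends with a bilinear refined Strichartz estimate. In its place we use a weighted $L^2$ inequality whose right side has the same form as its left side, so it can be applied in the factors successively.

That inequality, Proposition \ref{prop:narrow}, is a form of the refined decoupling theorem of Guth, Iosevich, Ou and Wang \cite{GIOW}. The weighted formulation is due to Carbery, Iliopoulou and Wang \cite{CIW}. Versions for frequencies near a subspace appear in \cite{DORZ,Kim}. We include a proof of the form we need.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects standard tools. Section \ref{sec:weighted} contains the narrow and broad estimates and proves Theorem \ref{thm:add}. Section \ref{sec:poly} proves Theorem \ref{thm:planes}, and then deduces Theorem \ref{thm:main} and Corollary \ref{cor:planes}.

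\subsection{List of notation}
Constants in $\lesssim$ may depend on the dimensions and on the fixed parameters $\beta,\eps,\delta,M,N$. They do not depend on $R$, $\rho$ or $K$ unless this is indicated. In $R^{C\delta}$ the number $C$ depends only on $\ell$. We write $\operatorname{RapDec}(R)$ for a quantity that is $O_N(R^{-N})$ for all $N$. The concentric dilate of a cube, ball or tube $X$ by a factor $C$ is $CX$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Parabolic rescaling}
For a dyadic cube $\tau=\xi_\tau+[0,\sigma)^n$ with $\sigma\le1$ and $|\xi_\tau|\lesssim1$, put
$$
\cL_\tau(x,t)=\big(\sigma(x+2t\xi_\tau),\sigma^2t\big),\qquad |z|_\tau=|\cL_\tau z|,\qquad \phi_\tau(z)=\sigma^{n+2}(1+|z|_\tau)^{-M}.
$$
The exponent $M\ge10(n+2)^2$ is at our disposal. If $g(\zeta)=\sigma^{n/2}f(\xi_\tau+\sigma\zeta)$, then $\|g\|_2=\|f\|_2$ and $|Ef|=\sigma^{n/2}|Eg|\circ\cL_\tau$. If $\tau'\subset\tau$ has side $\sigma'$, then
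\begin{equation}\label{eq:norms}
|z|_{\tau'}\lesssim(\sigma'/\sigma)|z|_\tau .
\end{equation}
We have $\int\phi_\tau\sim1$ and $\phi_\tau*\phi_\tau\lesssim\phi_\tau$. Every function $b=u*\phi_\tau$ with $u\ge0$ satisfies
\begin{equation}\label{eq:slow}
b(z)\le(1+|z-z'|_\tau)^Mb(z').
\end{equation}
If $f,f'$ are supported in $C\tau$, then $Ef\,Ef'$ has Fourier support in a translate of the image of a bounded ball under the transpose of $\cL_\tau$. This gives the locally constant property
\begin{equation}\label{eq:lc}
|Ef\,Ef'|\lesssim|Ef\,Ef'|*\phi_\tau .
\end{equation}
With several factors, \eqref{eq:lc} holds for $\tau=\prod_j\tau_j$ and $\phi_\tau=\bigotimes_j\phi_{\tau_j}$.

\subsection{Thin weights and maximal estimates}
Thinness is preserved by translation, by passing to a smaller weight, and by convolution with a probability measure. By Lebesgue differentiation a thin weight is at most $1$, and for almost every $z_1$ the slice $v(z_1,\cdot)$ is thin in the remaining variables.

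\begin{lem}\label{lem:max}
If $\bn$ has property $P(\beta,a)$, then \eqref{eq:max} holds for $p\ge2/(1-\beta)$.
\end{lem}

\begin{proof}
By reflections it suffices to treat $Ef$ with $f\in L^2([0,1]^d)$ and $\|f\|_2=1$. Since $|Ef|\le1$, we may take $p=2/(1-\beta)$. Fix $\lambda>0$. Consider the unit lattice cubes of $\R^d$ containing a point $x\in B^d(0,R)$ with $|Ef(x,t)|>\lambda$ for some $t\in(0,R]^\ell$. Over each of them choose one unit lattice cube of space-time containing such a point $(x,t)$. Let $X$ be the union of the chosen cubes.

A product of cubes of sides $r_j$ meets $O(\prod\max\{1,r_j\}^{n_j})$ chosen cubes, each in measure at most $\prod\min\{1,r_j\}^{n_j+1}$. Hence $c1_X$ is thin for some $c\sim1$. By \eqref{eq:lc} with $\tau$ the unit cube, and \eqref{eq:P} for translates of $c1_X$,
$$
\lambda^2|X|\lesssim\sup_y\int_{X+y}|Ef|^2\lessapprox|X|^\beta .
$$
Thus the maximal function exceeds $\lambda$ on a set of measure $\lessapprox\lambda^{-p}$. Sum over dyadic $\lambda\in[R^{-d},1]$. Smaller values contribute $O(1)$.
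\end{proof}

\subsection{Wave packet decomposition}\label{sec:wp}
We need this only for one planar factor. Fix $0<\delta<1/100$ and a ball $B\subset\R^3$ of large radius $\rho$. After modulating the data we may assume that $B$ is centered at the origin.

Tile $[-1,2]^2$ by dyadic squares $\theta$ with side in $[\rho^{-1/2},2\rho^{-1/2})$. Choose a Schwartz function $\gamma$ on $\R^2$ with Fourier support in the unit disc and $\sum_{y\in\Z^2}\gamma(\cdot-y)=1$. To $\theta$ and $y\in\Z^2$ we attach the tube $T$ of radius $\rho^{1/2+\delta}$ around the line through $(\rho^{1/2}y,0)$ with direction $(-2\xi_\theta,1)$. We write $\theta=\theta(T)$ and define $P_T$ by
$$
(P_Tf)^\vee(x)=\gamma(\rho^{-1/2}x-y)\,(f1_\theta)^\vee(x).
$$
For a family $\T$ of these tubes let $\Pi_\T=\sum_{T\in\T}P_T$. For $f\in L^2([-1,2]^2)$ the following facts are standard consequences of Plancherel's theorem and non-stationary phase; compare \cite[Section 2]{Gu16}.
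\begin{enumerate}
\item[(W1)] $f=\sum_TP_Tf$, and $P_Tf$ is supported within $\rho^{-1/2}$ of the support of $f1_{\theta(T)}$.
\item[(W2)] If each tube belongs to at most $L$ of the families $\T_i$, then $\sum_i\|\Pi_{\T_i}f\|_2^2\lesssim L\|f\|_2^2$.
\item[(W3)] If $z\in3B$ lies in no tube of $\T$, then $|E\Pi_\T f(z)|\le\operatorname{RapDec}(\rho)\|f\|_2$.
\end{enumerate}
Expanding in an orthonormal basis shows that they hold for Hilbert-valued $f$ as well.

\subsection{The broad norm}\label{sec:broad}
Here there is one factor, of dimension $n$. Let $K$ be a large power of two. Divide $[0,1)^n$ into dyadic cubes $\tau$ of side $K^{-1}$, put $f_\tau=f1_\tau$, and tile $\R^{n+1}$ by cubes $Q$ of side $K^2$.

Fix $k$ and $A$. Given subspaces $V_1,\dots,V_A\subset\R^{n+1}$ of dimension $k-1$, consider the set of all $\tau$ for which some vector $(-2\xi,1)$ with $\xi\in\tau$ makes an angle at most $K^{-1}$ with some $V_i$. A set $\cN$ of this form is called \emph{narrow}. If $(-2\xi,1)$ is within $O(K^{-1})$ of $V$, then $\xi$ is within $O(K^{-1})$ of $\{\zeta:(-2\zeta,1)\in V\}$. So a narrow set is a union of $A$ sets, each lying within $O(K^{-1})$ of an affine $(k-2)$-plane.

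\begin{thm}[Guth {\cite[Theorem 1.5]{Gu18}}]\label{thm:guth}
Let $2\le k\le n+1$ and $p\ge\frac{2(n+k+1)}{n+k-1}$. For each $\eps>0$ there is $A$ such that, for all $K$, all balls $B$ of radius $R$ and all $f\in L^2([0,1]^n)$,
$$
\Big(\sum_{Q\cap B\neq\emptyset}\ \min_{\cN\ \mathrm{narrow}}\ \max_{\tau\notin\cN}\int_Q|Ef_\tau|^p\Big)^{1/p}\le C_{K,\eps}R^\eps\|f\|_2 .
$$
\end{thm}

\section{Weighted Restriction Estimates}\label{sec:weighted}

The first two subsections concern a single factor, with $K,\tau,Q$ as in Subsection \ref{sec:broad}.

\subsection{The narrow estimate}
We use the decoupling theorem of Bourgain and Demeter \cite{BD} in the form given in \cite[Section 9]{Gu18}. Let $1\le m\le n$ and $p=2(m+2)/m$. Let $\omega$ range over dyadic cubes of side $H^{-1}$ in $[0,1)^n$ lying within $O(H^{-1})$ of an affine $m$-plane, and let $g_\omega$ be supported in $3\omega$. Then for every cube $P$ with side $H^2$ and center $z_P$,
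\begin{equation}\label{eq:dec}
\Big\|\sum_\omega Eg_\omega\Big\|_{L^p(P)}\le C_{\eps,M}H^\eps\Big(\sum_\omega\|Eg_\omega\|_{L^p(W_P)}^2\Big)^{1/2},\qquad W_P(z)=\Big(1+\frac{|z-z_P|}{H^2}\Big)^{-10M}.
\end{equation}

\begin{prop}\label{prop:narrow}
Let $0\le m\le n$ and $r=(m+2)/2$, and let $K\ge1$ be any power of two. For each $Q$ let $\cN(Q)$ be a set of cubes $\tau$ lying within $O(K^{-1})$ of an affine $m$-plane, which may depend on $Q$. Let $F_\tau=Eg_\tau$ with $g_\tau\in L^2(3\tau)$. Then for all $\eps>0$ and all bounded, compactly supported $w\ge0$,
\begin{equation}\label{eq:narrow}
\sum_Q\int_Q\Big|\sum_{\tau\in\cN(Q)}F_\tau\Big|^2w\lesssim K^\eps\sum_\tau\int|F_\tau|^2\,(w^r*\phi_\tau)^{1/r}.
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $\cN(Q)=\cN$ does not depend on $Q$. If $m=0$, then $\cN$ has $O(1)$ elements and \eqref{eq:narrow} follows from \eqref{eq:lc}. Let $m\ge1$ and $p=2(m+2)/m\le6$, so that $\frac2p+\frac1r=1$. We may assume that $w$ and all $F_\tau$ with $\tau\in\cN$ are nonzero. Put
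$$
a_\tau=|F_\tau|^2*\phi_\tau,\qquad b_\tau=w^r*\phi_\tau,\qquad h_\tau=a_\tau b_\tau^{-2/p}.
$$
For a dyadic cube $\omega$ containing a member of $\cN$, let $F_\omega$ and $h_\omega$ be the sums of $F_\tau$ and $h_\tau$ over the $\tau\in\cN$ inside $\omega$. Set
$$
I(\omega)=\int|F_\omega|^ph_\omega^{1-p/2}.
$$

Let $H$ be a large power of two. Suppose that $\omega$ has side $\sigma\ge H^2/K$, and let $\omega'$ run over its subcubes of side $\sigma/H$ that contain members of $\cN$. Work in the coordinates $\cL_\omega z$, and tile space by cubes $P$ of side $H^2$. By \eqref{eq:norms} and \eqref{eq:slow}, each of the functions $h_\omega,h_{\omega'}$ changes between $z_P$ and $z$ by a factor at most $C(1+|z-z_P|/H^2)^{2M}$. By \eqref{eq:dec} and H\"older's inequality,
$$
\int_P|F_\omega|^p\lesssim H^{p\eps}\,h_\omega(z_P)^{p/2-1}\sum_{\omega'}h_{\omega'}(z_P)^{1-p/2}\int|F_{\omega'}|^pW_P .
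$$
Also $\sum_Ph_{\omega'}(z_P)^{1-p/2}W_P\lesssim h_{\omega'}^{1-p/2}$. Dividing by $h_\omega(z_P)^{p/2-1}$ and summing over $P$ gives
$$
I(\omega)\le C_{\eps,M}H^{p\eps}\sum_{\omega'}I(\omega').
$$
Fix $H$ so large that $C_{\eps,M}\le H^{p\eps}$, and iterate from $\omega_0=[0,1)^n$. Once $\sigma<H^2/K$, the triangle inequality and $h_\omega\ge h_\tau$ give $I(\omega)\le C_H\sum_{\tau\subset\omega}I(\tau)$. Hence $I(\omega_0)\lesssim K^{2p\eps}\sum_\tau I(\tau)$.

By \eqref{eq:lc} we have $|F_\tau|^2\lesssim a_\tau$, and by \eqref{eq:slow} we have $h_\tau\lesssim h_\tau*\phi_\tau$. Therefore
$$
I(\tau)\lesssim\int a_\tau b_\tau^{1/r},\qquad \int w^rh_\tau\lesssim\int b_\tau h_\tau=\int a_\tau b_\tau^{1/r}.
$$
H\"older's inequality now gives
$$
\int|F_{\omega_0}|^2w\le I(\omega_0)^{2/p}\Big(\int w^rh_{\omega_0}\Big)^{1/r}\lesssim K^{4\eps}\sum_\tau\int|F_\tau|^2\,(b_\tau^{1/r}*\phi_\tau).
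$$
By Jensen's inequality, $b_\tau^{1/r}*\phi_\tau\lesssim(b_\tau*\phi_\tau)^{1/r}\lesssim b_\tau^{1/r}$. This proves \eqref{eq:narrow} for constant $\cN$.

In general, apply this case to $w1_Q$ and $\cN(Q)$, with $2M$ in place of $M$. Let $\tilde\phi_\tau$ be the corresponding kernel. Since $|z|_\tau\gtrsim|z|/K^2$,
$$
\big((w^r1_Q)*\tilde\phi_\tau\big)^{1/r}(z)\lesssim\big(1+K^{-2}\operatorname{dist}(z,Q)\big)^{-M/r}(w^r*\phi_\tau)^{1/r}(z).
$$
The first factor on the right has bounded sum over $Q$.
\end{proof}

\subsection{The broad estimate}
In the next proposition the narrow sets are chosen before the function.

\begin{prop}\label{prop:broad}
Let $2\le k\le n+1$ and $\frac2{n+1+k}\le\beta<1$. For each $\eps>0$ there is $A$ such that the following holds for all large $K$. Given a bounded $w\ge0$ supported in a ball of radius $R$, there are narrow sets $\cN(Q)$ such that
\begin{equation}\label{eq:broad}
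\sum_Q\sum_{\tau\notin\cN(Q)}\int_Q|Ef_\tau|^2w\le C_{K,\eps}R^{2\eps}\|w\|_{1/\beta}\|f\|_2^2
\end{equation}
for every square integrable $f$ on $[0,1]^n$ with values in a Hilbert space.
\end{prop}

\begin{proof}
It suffices to prove \eqref{eq:broad} for scalar $f$. Take $A$ from Theorem \ref{thm:guth} with $p=2/(1-\beta)$. Only finitely many $Q$ matter, so the set $\Sigma$ of all assignments $\alpha:Q\mapsto\cN(Q)$ is finite. Let $S_\alpha(f)$ denote the left side of \eqref{eq:broad}, and put $Z_{Q,\tau}(f)=\int_Q|Ef_\tau|^2w$. H\"older's inequality and Theorem \ref{thm:guth} give
\begin{equation}\label{eq:single}
\sum_Q\min_{\cN}\sum_{\tau\notin\cN}Z_{Q,\tau}(f)\le\Lambda\|f\|_2^2,\qquad\Lambda=C_{K,\eps}R^{2\eps}\|w\|_{1/\beta}.
\end{equation}

Now take finitely many functions $f^i$ with $\sum\|f^i\|_2^2\le1$. Let $g=\sum\gamma_if^i$, where the $\gamma_i$ are independent standard complex Gaussians. Then $Z_{Q,\tau}(g)$ is a nonnegative Hermitian form in the $\gamma_i$. Its eigenvalues $\lambda_\nu$ add up to $a_{Q,\tau}:=\sum_iZ_{Q,\tau}(f^i)$. If $a_{Q,\tau}>0$, then for $\eta>0$
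$$
\mathbb P\big(Z_{Q,\tau}(g)\le\eta a_{Q,\tau}\big)\le e\,\mathbb E\,e^{-Z_{Q,\tau}(g)/(\eta a_{Q,\tau})}=e\prod_\nu\Big(1+\frac{\lambda_\nu}{\eta a_{Q,\tau}}\Big)^{-1}\le e\eta .
$$
Choose $\eta=(2eK^n)^{-1}$. For each fixed $Q$, with probability at least $\frac12$ we have $Z_{Q,\tau}(g)\ge\eta a_{Q,\tau}$ for all $\tau$. Taking expectations in \eqref{eq:single} for $g$, we obtain
$$
\min_{\alpha\in\Sigma}\sum_iS_\alpha(f^i)=\sum_Q\min_\cN\sum_{\tau\notin\cN}a_{Q,\tau}\le\frac{2\Lambda}\eta .
$$

The vectors $(\sum_iS_\alpha(f^i))_{\alpha\in\Sigma}$ arising from all such families form a convex subset of $\R^\Sigma$. We have shown that it misses the open orthant $\{y:y_\alpha>2\Lambda/\eta\text{ for all }\alpha\}$. A separating hyperplane gives a probability vector $(\pi_\alpha)$ with
$$
\sum_\alpha\pi_\alpha S_\alpha(f)\le\frac{2\Lambda}{\eta}\|f\|_2^2\qquad\text{for all }f.
$$
There are at most $2^{K^n}$ narrow sets. For each $Q$, let $\cN(Q)$ be the most probable value of $\alpha(Q)$ under $\pi$. Since all terms are nonnegative, the left side of \eqref{eq:broad} for this assignment is at most $2^{K^n}\sum_\alpha\pi_\alpha S_\alpha(f)$.
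\end{proof}

\subsection{Proof of Theorem \ref{thm:add}}
Write $z=(z_1,z')$ with $z_1\in\R^{n+1}$. Fix $R$ and $\eps$, and put $r=k/2$. For $\rho\le R$, let $\bA(\rho)$ be the best constant in
$$
\int|Ef|^2v^{1/r}\le\bA(\rho)\Big(\int v\Big)^\beta\|f\|_2^2
$$
over thin $v$ supported where $z_1$ lies in a ball of radius $\rho$ and $z'$ lies in a product of balls of radius $R$.

Let $\mu(z_1)=\int v(z_1,z')\,dz'$. Let $E_1$ denote extension in the first factor only, so that $E_1f(z_1)\in L^2(d\xi')$. The hypothesis on $\bn'$, applied to the slices of $v$, gives
\begin{equation}\label{eq:freeze}
\int|Ef(z_1,z')|^2v(z_1,z')^{1/r}dz'\lesssim R^\eps\mu(z_1)^\beta\|E_1f(z_1)\|_2^2\qquad\text{for almost every }z_1.
\end{equation}
Since $\|E_1f(z_1)\|_2\le\|f\|_2$, H\"older's inequality shows that $\bA(\rho)\lesssim R^\eps\rho^{n+1}$ for $\rho\ge1$. We use this bound when $\rho\le K^2$.

Let $\rho>K^2$, and let $\cN(Q)$ be given by Proposition \ref{prop:broad} for $w=\mu^\beta$. For $z_1\in Q$,
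$$
|Ef|^2\le2K^n\sum_{\tau\notin\cN(Q)}|Ef_\tau|^2+2\Big|\sum_{\tau\in\cN(Q)}Ef_\tau\Big|^2,
$$
where $f_\tau$ is the restriction of $f$ to $\xi_1\in\tau$. Note that $\|w\|_{1/\beta}=(\int v)^\beta$. By \eqref{eq:freeze} and \eqref{eq:broad}, the first term contributes at most $C_{K,\eps}R^{3\eps}(\int v)^\beta\|f\|_2^2$.

For the second term, split each $\cN(Q)$ into $A$ sets lying near $(k-2)$-planes. Apply Proposition \ref{prop:narrow} with $m=k-2$ for each fixed $z'$. Since $A$ does not depend on $K$, the contribution is
\begin{equation}\label{eq:afternarrow}
\lesssim K^\eps\sum_\tau\int|Ef_\tau|^2(v*\phi_\tau)^{1/r},
\end{equation}
with convolution in $z_1$. Define
$$
\tilde v(y,z')=cK^{-n-1}\int_{\cL_\tau^{-1}(y+[0,1]^{n+1})}v(z_1,z')\,dz_1 .
$$
The preimage under $\cL_\tau$ of a cube of side $s\ge1$ is covered by $O(K)$ cubes of side $Ks$. In \eqref{eq:thin} these contribute $O(K^{n+1}s^n)$ in the first factor. This verifies \eqref{eq:thin} for $\tilde v$ when $r_1\ge1$, provided $c\sim1$ is small. The case $s=1$ gives a bound for each fixed $y$, which covers $r_1<1$. So $\tilde v$ is thin.

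Moreover, $\int\tilde v=cK^{-n-1}\int v$, and on the support of $\tilde v$ the variable $y$ lies in a ball of radius $C\rho/K$. Finally,
$$
(v*\phi_\tau)(z_1,z')^{1/r}\lesssim K^{-1/r}\sum_{u\in\Z^{n+1}}(1+|u|)^{-M/r}\,\tilde v(\cL_\tau z_1+u,z')^{1/r}.
$$
Parabolic rescaling in $z_1$ produces the factor $K^{-n}K^{n+2}=K^2$. Hence
$$
\int|Ef_\tau|^2(v*\phi_\tau)^{1/r}\lesssim K^{2-\frac2k-(n+1)\beta}\bA(C\rho/K)\Big(\int v\Big)^\beta\|f_\tau\|_2^2 .
$$
The exponent of $K$ is nonpositive by \eqref{eq:beta}. Summing over $\tau$ in \eqref{eq:afternarrow}, we arrive at
$$
\bA(\rho)\le C_{K,\eps}R^{3\eps}+C_\eps K^\eps\bA(C\rho/K).
$$
Choose $K$ so large that $C_\eps K^\eps(C/K)^{2\eps}\le\frac12$. Induction on $\rho$ gives $\bA(\rho)\lesssim R^{3\eps}\rho^{2\eps}$, which proves the theorem.\qed

\section{Polynomial Partitioning}\label{sec:poly}

In this section all factors are planar. Fix $0<\delta<1/100$ and let $R$ be large in terms of $\delta$. Each factor will be given an operator $U$ and a set $\Omega\subset\R^3$, in one of two ways.

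\begin{itemize}
\item A \emph{free} factor has $U=E$ on $L^2([0,1]^2)$, and $\Omega$ is a ball of radius $R$.
\item A \emph{flat} factor comes with a ball $B$ of radius $\rho\in[R^\delta,R]$ and a family $\T$ of the tubes of Subsection \ref{sec:wp}. It has $U=E\Pi_\T$ on $L^2([-1,2]^2)$, and $\Omega\subset B$. We require that for each $z_0\in\Omega$ the squares
\begin{equation}\label{eq:flat}
\{\theta(T):T\in\T,\ z_0\in5T\}\quad\text{lie within }O(\rho^{-1/2+2\delta})\text{ of a line.}
\end{equation}
\end{itemize}
Different flat factors may have different radii.

\begin{prop}\label{prop:ind}
Let $(U_j,\Omega_j)$, $1\le j\le\ell$, be free or flat factors. For every thin $v$ that vanishes outside $\prod_j\Omega_j$,
\begin{equation}\label{eq:ind}
\int|(U_1\otimes\dots\otimes U_\ell)f|^2v\lesssim R^{C\delta}\Big(\int v\Big)^{1/3}\|f\|_2^2 .
\end{equation}
\end{prop}

Theorem \ref{thm:planes} follows by taking all factors free, since $\delta$ is arbitrary.

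\subsection{The setup}
Every such tensor product is bounded from $L^2$ to $L^\infty$, so the left side of \eqref{eq:ind} is $\lesssim\|f\|_2^2\int v$. This settles the case $\int v\le1$. Since also $\int v\lesssim R^{2\ell}$, the estimate \eqref{eq:ind} is equivalent to the same estimate with $\frac13$ replaced by $\beta:=\frac13+\delta$, up to a change of $C$.

We induct on the number of free factors. The case with none is proved in Subsection \ref{sec:allflat}. Suppose that the first factor is free, and put $U'=U_2\otimes\dots\otimes U_\ell$. For $R^{\delta/2}\le\rho\le R$, let $\bA(\rho)$ be the best constant in
$$
\int|(E\otimes U')f|^2v\le\bA(\rho)\Big(\int v\Big)^\beta\|f\|_2^2 .
$$
Here $v$ is thin and vanishes outside $B\times\Omega_2\times\dots\times\Omega_\ell$ for some ball $B$ of radius $\rho$, and $f$ is supported where $\xi_1$ is within $3\rho^{-1/2}$ of $[0,1]^2$. By (W1), any $\Pi_\T f$ then satisfies the support condition for all radii at most $\rho/2$. The operators $\Pi_\T$ act in $\xi_1$.

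If $\rho\le R^\delta$, freeze $z_1$, apply the induction hypothesis to $U'$, and integrate in $z_1$ using H\"older's inequality. This gives $\bA(\rho)\lesssim R^{C\delta}$.

Let $\rho>R^\delta$, and let $D$ be a large constant. Apply the partitioning theorem \cite[Corollary 1.7]{Gu16} to the marginal $\mu(z_1)=\int v\,dz'$. It gives a polynomial of degree at most $D$, a product of non-singular polynomials, with zero set $Z$. The complement $\R^3\setminus Z$ is a disjoint union of $\sim D^3$ open sets $O_i$ with $\int_{O_i}\mu\lesssim D^{-3}\int v$, and the non-singular points are dense in $Z$. Let $W$ be the $\rho^{1/2+\delta}$-neighborhood of $Z$.

Below, (W3) produces errors $\operatorname{RapDec}(R)\|f\|_2^2\int v$. They add $O(1)$ to $\bA(\rho)$, and we omit them.

\subsection{Cellular case}
Let $\T_i$ consist of the tubes meeting $O_i\setminus W$. The axis of such a tube enters $O_i$, so each tube belongs to at most $D+1$ of the families $\T_i$. For $z_1\in B\cap O_i\setminus W$ we may replace $f$ by $\Pi_{\T_i}f$. Cover $B$ by $O(1)$ balls of radius $\rho/2$. By (W2), the region $z_1\notin W$ contributes
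$$
\lesssim\bA(\rho/2)\Big(D^{-3}\int v\Big)^\beta\sum_i\|\Pi_{\T_i}f\|_2^2\lesssim D^{-3\delta}\bA(\rho/2)\Big(\int v\Big)^\beta\|f\|_2^2 .
$$
Fix $D=D(\delta)$ so that the coefficient of $\bA(\rho/2)(\int v)^\beta\|f\|_2^2$ is at most $\frac12$.

\subsection{Algebraic case}
Cover $B$ by $O(\rho^{3\delta})$ boundedly overlapping balls $B_a$ of radius $\rho^{1-\delta}$. A tube $T$ meeting $W\cap B_a$ belongs to $\T_{a,\mathrm{tang}}$ if its direction makes an angle at most $\rho^{-1/2+2\delta}$ with the tangent plane of $Z$ at every non-singular point of $Z\cap2B_a\cap10T$. Otherwise it belongs to $\T_{a,\mathrm{trans}}$. For $z_1\in W\cap B_a\cap B$ we may replace $f$ by $\Pi_{\T_{a,\mathrm{trans}}}f+\Pi_{\T_{a,\mathrm{tang}}}f$.

\subsubsection{Transverse sub-case}
By \cite[Lemma 3.5]{Gu16}, each tube belongs to $D^{O(1)}$ of the families $\T_{a,\mathrm{trans}}$. By (W2), the transverse terms contribute at most $C_D\bA(\rho^{1-\delta})(\int v)^\beta\|f\|_2^2$.

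\subsubsection{Tangential sub-case}
Let $z_0\in W\cap B_a\cap B$. Choose a non-singular point of $Z$ within $2\rho^{1/2+\delta}$ of $z_0$. This point lies in $2B_a$, and it lies in $10T$ whenever $z_0\in5T$. So the directions of all such $T\in\T_{a,\mathrm{tang}}$ are within $\rho^{-1/2+2\delta}$ of a single plane, which gives \eqref{eq:flat}.

Hence $\T_{a,\mathrm{tang}}$ and $W\cap B_a\cap B$ define a flat factor, and the induction hypothesis applies for each $a$. The tangential terms contribute $\lesssim R^{C\delta}(\int v)^\beta\|f\|_2^2$.

Combining the three cases,
$$
\bA(\rho)\le\tfrac12\bA(\rho/2)+C_D\bA(\rho^{1-\delta})+C_\delta R^{C\delta}\qquad(R^\delta<\rho\le R).
$$
For large $R$ we have $C_D\rho^{-\delta^2}\le\frac14$ in this range. Induction on $\rho$ gives $\bA(\rho)\lesssim\rho^\delta R^{C\delta}$. This completes the inductive step.

\subsection{The case of flat factors}\label{sec:allflat}
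Consider first a single flat factor. Let $\sigma_*\sim\rho^{-1/2+5\delta}$ be dyadic, and let $\vartheta$ denote dyadic squares of side $\sigma_*$. For a dyadic square $\tau$ with side in $[\sigma_*,1]$, let $\Pi_\tau$ be the sum of the $P_T$ over $T\in\T$ with $\theta(T)\subset\tau$. Thus $\Pi_\tau f$ is supported in $3\tau$.

Write $S_\tau(u)=\{z:|z|_\tau\le u\}$. Let $\phi^\flat_\tau$ be the restriction of $\phi_\tau$ to $S_\tau(\rho^\delta)$. Let $\chi_\vartheta$ be the indicator function of $S_\vartheta(\rho^{2\delta})$ divided by its measure. The sets $S_\tau(O(\rho^{2\delta}))$ have diameter $O(\rho^{1-8\delta})$, so all weights below are supported in $2B$.

\begin{lem}\label{lem:flat}
Let $w\ge0$ be bounded and vanish outside $\Omega+S_\tau(\rho^\delta)$. Then for every $N$,
$$
\int|E\Pi_\tau f|^2w\lesssim R^{C\delta}\sum_{\vartheta\subset\tau}\int|E\Pi_\vartheta f|^2(w^{3/2}*\chi_\vartheta)^{2/3}+R^{-N}\|w\|_\infty\|f\|_2^2 .
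$$
\end{lem}

\begin{proof}
We pass from the side of $\tau$ to $\sigma_*$ in at least one and at most $1/\delta$ steps. Each step divides the side by a power of two $K\in[1,\rho^\delta]$.

Consider one step. It starts from a square $\omega$ of side $\sigma$ and a weight $u$ vanishing outside $\Omega+S_\omega(O(\rho^\delta))$. Tile $\R^3$ by the preimages $P$ under $\cL_\omega$ of cubes of side $K^2$. If $u$ does not vanish on $P$, then $P\subset z_0+S_\omega(O(\rho^{2\delta}))$ for some $z_0\in\Omega$. Suppose that $T\in\T$ meets $P$ and $\theta(T)\subset\omega$. Then $z_0$ is within $O(\rho^{2\delta}/\sigma)\le\rho^{1/2}$ of $T$, so $z_0\in5T$.

By \eqref{eq:flat}, the subsquares $\omega'\subset\omega$ of side $\sigma/K$ that contain such a $\theta(T)$ lie within $O(\sigma/K)$ of a line. By (W3), the other $E\Pi_{\omega'}f$ are $\operatorname{RapDec}(R)\|f\|_2$ on $P$. Apply Proposition \ref{prop:narrow} with $m=1$ and $\eps=\delta$ in the coordinates $\cL_\omega z$. If $M$ is large in terms of $\delta$ and $N$, we may then truncate $\phi_{\omega'}$ to $\phi^\flat_{\omega'}$, and we get
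$$
\int|E\Pi_\omega f|^2u\lesssim K^\delta\sum_{\omega'\subset\omega}\int|E\Pi_{\omega'}f|^2(u^{3/2}*\phi^\flat_{\omega'})^{2/3}+R^{-N-10}\|u\|_\infty\|f\|_2^2 .
$$

By \eqref{eq:norms}, each new weight vanishes outside $\Omega+S_{\omega'}(O(\rho^\delta))$, so the step can be repeated. The factors $K^\delta$ multiply to at most $\rho^\delta$. By \eqref{eq:norms} again, the convolution of the truncated kernels along the chain ending at $\vartheta$ is supported in $S_\vartheta(\rho^{2\delta})$. It is bounded by $O(\sigma_*^4)$, so it is $\lesssim\rho^{6\delta}\chi_\vartheta$.
\end{proof}

We now prove \eqref{eq:ind} when all $\ell$ factors are flat. Assume that $\|f\|_2=1$ and $\int v\ge1$. From here on $\tau=\prod\tau_j$ and $\vartheta=\prod\vartheta_j$ are products of squares, and $\Pi_\tau,\phi_\tau,\phi^\flat_\tau,\chi_\vartheta$ are the corresponding tensor products. Put
$$
F=(U_1\otimes\dots\otimes U_\ell)f,\qquad F_\tau=E\Pi_\tau f,\qquad e_\tau=\sum_{\vartheta\subset\tau}\|\Pi_\vartheta f\|_2^2,\qquad\varrho=\prod_j\rho_j .
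$$
By (W2) in each factor, $\sum_\vartheta e_\vartheta\lesssim1$. We omit errors $O(R^{-N})$ in which $N$ is as large as we wish.

\subsubsection{Whitney decomposition}
In each factor use the Whitney decomposition of the set of pairs $(\vartheta_j,\vartheta_j')$. Every pair lies in exactly one selected pair $(\tau_j,\tau_j')$ of dyadic squares with a common side $\sigma_j$. These squares are at distance $O(\sigma_j)$, and they are at distance at least $\sigma_j$ unless $\sigma_j=\sigma_{*,j}$. Write $\tau\sim\tau'$ if $(\tau_j,\tau_j')$ is selected for every $j$. Then
$$
|F|^2\le\sum_{\tau\sim\tau'}|F_\tau F_{\tau'}|.
$$
There are $O(\log^\ell R)$ choices of $(\sigma_j)$, and each $\tau$ has $O(1)$ partners. So it suffices to prove
\begin{equation}\label{eq:pair}
\int|F_\tau F_{\tau'}|v\lesssim R^{C\delta}\Big(\int v\Big)^{1/3}(e_\tau e_{\tau'})^{1/2}\qquad(\tau\sim\tau').
\end{equation}

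Fix such a pair and put $\sigma=\prod_j\sigma_j$. The norms $|\cdot|_{\tau_j}$ and $|\cdot|_{\tau_j'}$ are comparable. By \eqref{eq:lc}, with $M$ large, we may replace $v$ on the left of \eqref{eq:pair} by
$$
w=v*\min\{\phi^\flat_\tau,\phi^\flat_{\tau'}\}.
$$
This weight is a bounded multiple of a thin weight, and $\int w\lesssim\int v$. The set $S_{\tau_j}(1)$ has measure $\sim\sigma_j^{-4}$ and is covered by $O(\sigma_j^{-1})$ cubes of side $\sigma_j^{-1}$. So \eqref{eq:thin} gives
\begin{equation}\label{eq:height}
w\lesssim\sigma .
\end{equation}

\subsubsection{Decoupling in all factors}
Let $N_0$ be a large constant, and define
$$
h_\tau=R^{-N_0}+\sum_{\vartheta\subset\tau}|F_\vartheta|^2*\chi_\vartheta,\qquad s=(h_{\tau'}/h_\tau)^{1/3}.
$$
The term $R^{-N_0}$ ensures that $s$ and $1/s$ are bounded by a fixed power of $R$. Apply Lemma \ref{lem:flat} to the weight $ws$ in $z_1,\dots,z_\ell$ successively, with the other variables frozen. A convolution in one variable does not affect the support condition in the others. We obtain
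$$
\int|F_\tau|^2ws\lesssim R^{C\delta}\sum_{\vartheta\subset\tau}\int|F_\vartheta|^2\big((ws)^{3/2}*\chi_\vartheta\big)^{2/3}.
$$
The integrands are supported in $\prod_j2B_j$. By Plancherel's theorem,
\begin{equation}\label{eq:energy}
\int_{\prod_j3B_j}|F_\vartheta|^2\lesssim\varrho\,e_\vartheta .
\end{equation}
H\"older's inequality and the identity $s^{3/2}h_\tau=(h_\tau h_{\tau'})^{1/2}$ therefore give
$$
\int|F_\tau|^2ws\lesssim R^{C\delta}(\varrho e_\tau)^{1/3}J^{2/3},\qquad J:=\int w^{3/2}(h_\tau h_{\tau'})^{1/2}.
$$
In the same way, $\int|F_{\tau'}|^2w/s\lesssim R^{C\delta}(\varrho e_{\tau'})^{1/3}J^{2/3}$. Two applications of the Cauchy--Schwarz inequality, together with \eqref{eq:height}, yield
\begin{equation}\label{eq:J}
\int|F_\tau F_{\tau'}|w\lesssim R^{C\delta}\varrho^{1/3}(e_\tau e_{\tau'})^{1/6}J^{2/3},\qquad J^2\lesssim\sigma\Big(\int v\Big)\int w\,h_\tau h_{\tau'} .
\end{equation}

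\subsubsection{Intersections of tubes}
For each $\vartheta$, tile space-time by the products $Y=\prod_jY_j$ of tubes
$$
Y_j=\{(x_j,t_j):x_j+2t_j\xi_{\vartheta_j}\in\sigma_{*,j}^{-1}(y_j+[0,1)^2)\},\qquad y_j\in\Z^2.
$$
Keep those $Y$ that meet $\prod_j2B_j$, and let $c_Y$ be the supremum of $|F_\vartheta|^2*\chi_\vartheta$ on $Y\cap\prod_j2B_j$.

We have $\chi_\vartheta\lesssim R^{C\delta}\varrho^{-2}$. For fixed $\vartheta$, the sets $Y+\operatorname{supp}\chi_\vartheta$ overlap $O(R^{C\delta})$ times. By \eqref{eq:energy}, the sum of $c_Y$ over all $Y$ attached to all $\vartheta\subset\tau$ is $\lesssim R^{C\delta}\varrho^{-1}e_\tau$. The same holds for $\tau'$.

Let $Y$ and $Y'$ be attached to $\tau$ and $\tau'$ respectively. Then $Y_j\cap Y_j'\cap2B_j$ is covered by $O(R^{C\delta}\sigma_j^{-1})$ cubes of side $\rho_j^{1/2}$. Indeed, either the two tubes meet at an angle $\gtrsim\sigma_j$, or $\sigma_j=\sigma_{*,j}$ and this many cubes cover all of $Y_j\cap2B_j$. Thinness gives $\int_{Y\cap Y'}w\lesssim R^{C\delta}\varrho/\sigma$. Hence
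$$
\int w\,h_\tau h_{\tau'}\lesssim\sum_{Y,Y'}c_Yc_{Y'}\int_{Y\cap Y'}w\lesssim R^{C\delta}\frac{e_\tau e_{\tau'}}{\varrho\,\sigma},
$$
up to the terms containing $R^{-N_0}$, which are negligible for large $N_0$. Insert this in \eqref{eq:J}. The powers of $\varrho$ and $\sigma$ cancel, and \eqref{eq:pair} follows. This completes the proof of Proposition \ref{prop:ind}, and so of Theorem \ref{thm:planes}.

\subsection{Summary}

\subsubsection{Proof of Theorem \ref{thm:main}}
Let $n\ne2$. Choose $k$ attaining the maximum in \eqref{eq:pn}, and put $\beta=2/(n+1+\kappa_n)$. This is the left side of \eqref{eq:beta}, and $\beta\le2/k$, so the empty tuple has property $P(\beta,\frac2k)$. Condition \eqref{eq:beta} remains true when $n$ is replaced by any $n_j\ge n$. So Theorem \ref{thm:add} adds the factors one at a time. Since $2/(1-\beta)=p_n$, Lemma \ref{lem:max} finishes the proof.

Let $n=2$. The planar factors together have property $P(\frac13,1)$ by Theorem \ref{thm:planes}. For $n_j\ge3$, condition \eqref{eq:beta} holds with $k=2$ and $\beta=\frac13$. Add these factors by Theorem \ref{thm:add}, and apply Lemma \ref{lem:max}.\qed

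\subsubsection{The estimates in Corollary \ref{cor:planes}}
The first estimate follows from Theorem \ref{thm:main} and H\"older's inequality. For the second, decompose $f$ into pieces $f_N$ with frequencies $1+|\xi_j|\sim N_j$, where each $N_j\ge1$ is dyadic. Rescale each factor to unit frequency, and apply Theorem \ref{thm:main} with $R\sim\max_jN_j^2$. The maximal function of $f_N$ then has $L^3(B^{2\ell}(0,1))$ norm $\lesssim\prod_jN_j^{1/3+\eps}\|f_N\|_2$. These bounds can be summed when $s>1/3$.

\subsubsection{Optimality}
If $f=f_1\otimes\dots\otimes f_\ell$, then its maximal function is the product of the one-parameter maximal functions of the $f_j$. The examples of \cite{DK,Bo,DKWZ} show that, up to a factor $R^{-\eps}$, the one-parameter operator in $\R^n$ has $L^2\to L^p$ norm at least
$$
R^{\frac{n+m}2(\frac1p-\frac12)+\frac m{2(m+1)}},\qquad1\le m\le n .
$$
Use such an example in a factor of smallest dimension and fixed bump functions in the others. This gives \eqref{eq:nec}. For $n=m=2$ the exponent is $2(\frac1p-\frac13)$. Using that example in every factor shows that the power of $R$ in Corollary \ref{cor:planes} is sharp for $p\le3$, and a fixed bump function does so for $p\ge3$.\qed

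\begin{thebibliography}{DKWZ}

\bibitem[Bo]{Bo} J. Bourgain, \emph{A note on the Schr\"odinger maximal function}, J. Anal. Math. \textbf{130} (2016), 393--396.

\bibitem[BD]{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. \textbf{182} (2015), 351--389.

\bibitem[CMW]{CMW} Z. Cao, C. Miao and M. Wang, \emph{$L^p$-estimate of Schr\"odinger maximal function in higher dimensions}, arXiv:2105.03378.

\bibitem[CHV]{CHV} A. Carbery, T. S. H\"anninen and S. I. Valdimarsson, \emph{Multilinear duality and factorisation for Brascamp--Lieb-type inequalities}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem[CIW]{CIW} A. Carbery, M. Iliopoulou and H. Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, Rev. Mat. Iberoam. \textbf{40} (2024).

\bibitem[Ca]{Ca} L. Carleson, \emph{Some analytic problems related to statistical mechanics}, Lecture Notes in Math. \textbf{779}, Springer, 1980, 5--45.

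\bibitem[DK]{DK} B. E. J. Dahlberg and C. E. Kenig, \emph{A note on the almost everywhere behavior of solutions to the Schr\"odinger equation}, Lecture Notes in Math. \textbf{908}, Springer, 1982, 205--209.

\bibitem[DGL]{DGL} X. Du, L. Guth and X. Li, \emph{A sharp Schr\"odinger maximal estimate in $\R^2$}, Ann. of Math. \textbf{186} (2017), 607--640.

\bibitem[DKWZ]{DKWZ} X. Du, J. Kim, H. Wang and R. Zhang, \emph{Lower bounds for estimates of the Schr\"odinger maximal function}, Math. Res. Lett. \textbf{27} (2020); arXiv:1902.01430.

\bibitem[DL]{DL} X. Du and J. Li, \emph{$L^p$ estimates of the maximal Schr\"odinger operator in $\R^n$}, arXiv:2404.10958.

\bibitem[DORZ]{DORZ} X. Du, Y. Ou, K. Ren and R. Zhang, \emph{Weighted refined decoupling estimates and application to Falconer distance set problem}, arXiv:2309.04501.

\bibitem[DZ]{DZ} X. Du and R. Zhang, \emph{Sharp $L^2$ estimates of the Schr\"odinger maximal function in higher dimensions}, Ann. of Math. \textbf{189} (2019), 837--861.

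\bibitem[Gu1]{Gu16} L. Guth, \emph{A restriction estimate using polynomial partitioning}, J. Amer. Math. Soc. \textbf{29} (2016), 371--413.

\bibitem[Gu2]{Gu18} L. Guth, \emph{Restriction estimates using polynomial partitioning II}, Acta Math. \textbf{221} (2018), 81--142.

\bibitem[GIOW]{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. \textbf{219} (2020), 779--830.

\bibitem[KPV]{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

\bibitem[Ki]{Kim} J. Kim, \emph{Weighted decoupling with lower-dimensional frequency localization}, arXiv:2605.02246.

\bibitem[Op]{OAI} OpenAI, \emph{Endpoint convergence for the planar Schr\"odinger equation} and \emph{Endpoint pointwise convergence for the Schr\"odinger equation in higher dimensions}, preprints, September 2026, github.com/openai/math.

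\bibitem[SS]{SS} P. Sj\"olin and F. Soria, \emph{Estimates for multiparameter maximal operators of Schr\"odinger type}, J. Math. Anal. Appl. \textbf{411} (2014), 129--143.

\end{thebibliography}

\end{document}
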